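# Ground state of a $\mathcal{PT}$-symmetric waveguide of arbitrary width

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Laplacian, and more general elliptic operators, in a straight multidimensional layer with a $\mathcal{PT}$-symmetric Robin condition. The width of the layer and the bounded imaginary Robin coefficient are arbitrary. We find a self-dual cone that is invariant under the heat semigroup for all such coefficients. We deduce that the bottom of the spectrum is always real and that a discrete ground state is simple. For stratified layers we give a necessary and sufficient condition for this reality property; the Laplacian is exactly the borderline case. We then prove an exact variational principle for the bottom of the spectrum. It shows that the thin-layer limiting operator gives an upper bound at every width. It also yields non-perturbative criteria for the existence and absence of bound states. In particular, we determine all dimensions and background couplings for which every local perturbation creates a bound state.

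## 1. Introduction

An operator is called $\mathcal{PT}$-symmetric if it commutes with the product of a spatial reflection $\mathcal P$ and the complex conjugation $\mathcal T$. Since the work of Bender and Boettcher [1], the central question about such operators has been which part of their spectrum is real. The symmetry alone only makes the spectrum symmetric about the real axis. Two basic tools of the self-adjoint theory are in general lost: the positivity of the ground state and the Rayleigh–Ritz principle.

The $\mathcal{PT}$-symmetric waveguide was introduced by Borisov and Krejčiřík [2]. It is the Laplacian in a strip of width $\varepsilon$ with the condition $\partial_2u+\mathrm i\alpha u=0$ on both sides, where $\alpha$ is a real function. For small local perturbations of a constant $\alpha_0$, they gave conditions under which a real eigenvalue emerges from the essential spectrum. The critical case $|\alpha_0|=\pi/\varepsilon$ was left open. Weakly coupled layers were treated by Novák [3].

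Computations by Krejčiřík and Tater [4] revealed collisions and non-real pairs of eigenvalues at finite coupling, and such collisions were analysed in [5]. Lotoreichik and Siegl [6] used Krein space methods to show that the lower part of the spectrum stays real under small perturbations.

The other regime that has been studied is that of a small width. In [7] the operator was shown to converge to the self-adjoint operator $-\Delta+\alpha^2$ as $\varepsilon\to0$. Borisov [8] extended this to variable coefficients. He proved that the eigenvalues converging to discrete limiting ones are real for small $\varepsilon$, and obtained their asymptotic expansions; see also [9].

To our knowledge, all existing proofs that there is an eigenvalue below the essential spectrum need a small parameter. Krejčiřík [10] posed as an open problem the search for a non-perturbative method that would replace the variational one.

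In the present work we give such a method. Its basis is a hidden positivity. Consider the $\mathcal{PT}$-symmetric functions which, on each cross-section, make an angle of at most $\pi/4$ with the first *Dirichlet* mode. We show that the heat semigroup preserves this cone, whatever the function $\alpha$ and the width are. Therefore the $\mathcal{PT}$-symmetry is never broken at the bottom of the spectrum.

We then prove that the whole complex spectrum lies in a half-plane $\operatorname{Re}z\geqslant\lambda$ if and only if an explicit symmetric form is non-negative. Thus one trial function proves the existence of a real eigenvalue. One inequality excludes all spectrum, real or not, to the left of a given line.

As an application we obtain a counterpart of the theorem that every bent waveguide binds [11], [12]. In a strip or a three-dimensional layer with $|\alpha_0|\geqslant\pi/\varepsilon$, every local perturbation, of any sign and size, creates a real eigenvalue. At the critical coupling this remains true exactly up to dimension five.

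Several of our tools are classical. The passage from an invariant cone to a leading real eigenvalue goes back to Krein and Rutman [13]. Matrix semigroups preserving a circular cone were characterized by Stern and Wolkowicz [14]. Schur complements and variational principles for $J$-self-adjoint operator matrices are developed in [15], [16], and Theorem 2.3 below adapts those ideas to a boundary coupling. They apply only below the midpoint of the first two transversal levels. The new points are the invariant cone, the exact principle without this restriction, and their consequences.

The paper is arranged as follows. Section 2 contains the statements. In Section 3 we construct the cone, and in Section 4 we study the bottom of the spectrum. The variational principles are proved in Section 5. Section 6 treats the comparison with the limiting operator, and Section 7 the bound states.

## 2. Statement of problem and main results

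Let $n\geqslant2$ and $x=(x',x_n)\in\mathbb R^n$. For an arbitrary $\varepsilon>0$ we put $I:=(-\varepsilon/2,\varepsilon/2)$ and $\Omega:=\mathbb R^{n-1}\times I$.

Let $A_{ij}(x')$, $V(x')$, $\alpha(x')$, $p(x_n)$, $q(x_n)$ be real bounded measurable functions. We assume that the matrix $(A_{ij})$ is symmetric and uniformly positive definite, that $p$ and $q$ are even, and that $\operatorname{ess\,inf}p>0$. We study the operator

$$
\mathcal H=\mathcal L-\frac{\partial}{\partial x_n}\,p\,\frac{\partial}{\partial x_n}+q,\qquad 
\mathcal L:=-\sum_{i,j=1}^{n-1}\frac{\partial}{\partial x_i}A_{ij}\frac{\partial}{\partial x_j}+V,
$$

with the boundary condition

$$
p\,\frac{\partial u}{\partial x_n}+\mathrm i\alpha u=0\quad\text{on }\partial\Omega .
$$

The precise definition is by forms. Let $\mathfrak l$ be the form of $\mathcal L$ on $W_2^1(\mathbb R^{n-1})$, and let $\mathfrak p(u,v):=\int_I(pu'\overline{v'}+qu\overline v)\,dx_n$ on $W_2^1(I)$. On $W_2^1(\Omega)$ we put $\mathfrak h:=\mathfrak a+\mathrm i\mathfrak b$, where

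$$
\mathfrak a(u,v):=\int_I\mathfrak l(u,v)\,dx_n+\int_{\mathbb R^{n-1}}\mathfrak p(u,v)\,dx',\qquad
\mathfrak b(u,v):=\int_{\mathbb R^{n-1}}\alpha\,u\overline v\,\Big|_{x_n=-\varepsilon/2}^{x_n=\varepsilon/2}dx'.
$$

We write $\mathfrak a[u]:=\mathfrak a(u,u)$, and similarly for other forms. The subscript $I$ marks the norm and scalar product of $L_2(I)$. Unmarked ones refer to $L_2(\Omega)$ or $L_2(\mathbb R^{n-1})$.

Since $|\mathfrak b[u]|\leqslant2\|\alpha\|_\infty\|\partial_nu\|\|u\|$, the form $\mathfrak h$ is closed and sectorial. We define $\mathcal H$ as the associated $m$-sectorial operator [17, Ch. VI]. With $(\mathcal Pu)(x):=u(x',-x_n)$ and $\mathcal Tu:=\overline u$, we have

$$
\mathcal H^*=\mathcal{PHP}=\mathcal{THT},\qquad \mathcal{PT}\,\mathcal H=\mathcal H\,\mathcal{PT}. \tag{2.1}
$$

Our main object is the number

$$
E=E(\alpha):=\min\{\operatorname{Re}\lambda:\ \lambda\in\sigma(\mathcal H)\}.
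$$

Let $\mu_0<\mu_N$ be the first two Neumann eigenvalues of $-\frac{d}{dx_n}p\frac{d}{dx_n}+q$ on $I$. Their eigenfunctions are even and odd, respectively. Let $\mu_D$ be the first Dirichlet eigenvalue, and $\varphi$ its positive eigenfunction with $\|\varphi\|_I=1$. We denote

$$
\ell:=\inf\sigma(\mathcal L),\qquad E_D:=\ell+\mu_D,\qquad E_N:=\ell+\mu_N .
$$

The key condition is

$$
\mu_D\leqslant\mu_N. \tag{2.2}
$$

It holds for $p=1$, $q=0$, in particular for the Laplacian, since then $\mu_D=\mu_N=\pi^2/\varepsilon^2$.

We decompose each function as $u=u_0\varphi+u_\perp$, where $u_0(x'):=(u(x',\cdot),\varphi)_I$, and introduce the cone

$$
\mathcal K:=\{u\in L_2(\Omega):\ \mathcal{PT}u=u,\quad u_0(x')\geqslant\|u_\perp(x',\cdot)\|_I\ \text{ for a.e. }x'\}.
$$

**Theorem 2.1.** *Suppose (2.2). Then the following holds for every real bounded $\alpha$.*

1. *The semigroup $e^{-t\mathcal H}$ preserves $\mathcal K$. The real number $E$ belongs to $\sigma(\mathcal H)$, and $E\leqslant E_D$.*

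2. *There is a constant $\gamma$, depending only on $p$, $q$, $\varepsilon$, such that*
$$
e^{-tE}\leqslant\|e^{-t\mathcal H}\|\leqslant4(1+\gamma t)\,e^{-tE},\qquad t\geqslant0. \tag{2.3}
$$

3. *Let $E<E_D$. Assume that for some $\delta>0$ the spectrum in $\operatorname{Re}\lambda<E+\delta$ consists of finitely many eigenvalues of finite algebraic multiplicity. Then $E$ is an algebraically simple eigenvalue and is the only spectral point on the line $\operatorname{Re}\lambda=E$. Its eigenfunction $\psi$ can be chosen in $\mathcal K$, and then $\psi_0>\|\psi_\perp\|_I$ a.e.*

*Conversely, if (2.2) fails, there is a constant $\alpha$ for which $E\notin\sigma(\mathcal H)$.*

The theorem is sharp in three respects.

First, the Laplacian is on the border of (2.2). For $p=1$ and $q=\delta\cos(2\pi x_n/\varepsilon)$ we have $\mu_D-\mu_N=\delta+O(\delta^2)$. So an arbitrarily small transversal potential destroys the property.

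Second, the factor $t$ in (2.3) is needed. For the Laplacian with $\alpha\equiv\pi/\varepsilon$, the lowest transversal eigenvalue is algebraically double and geometrically simple.

Third, the next eigenvalue may already be non-real. Let $p=1$, $q=0$, and let $\sigma(\mathcal L)$ begin with two simple isolated eigenvalues $\ell<\ell_2$ with real eigenfunctions $g_1,g_2$. Choose $\varepsilon$ so that $\pi^2/\varepsilon^2=\ell_2-\ell$. For $\alpha=0$, the number $\ell_2$ is a double eigenvalue with one even and one odd eigenfunction. For $\alpha=\delta g_1g_2$, first order perturbation theory splits it into $\ell_2\pm\mathrm ic\delta+o(\delta)$ with $c>0$.

We turn to the variational principle. Let $W^e$ and $W^o$ be the subspaces of $W_2^1(\Omega)$ consisting of the functions that are even and odd in $x_n$. For real $\lambda<E_N$ we define a symmetric form on $W^e$ by

$$
\mathfrak s_\lambda[v]:=\mathfrak a[v]-\lambda\|v\|^2+\sup_{0\ne w\in W^o}\frac{|\mathfrak b(v,w)|^2}{\mathfrak a[w]-\lambda\|w\|^2}. \tag{2.4}
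$$

**Theorem 2.2.** *Suppose (2.2). For every real bounded $\alpha$ and every $\lambda<E_D$,*

$$
\sigma(\mathcal H)\subset\{z:\operatorname{Re}z\geqslant\lambda\}\quad\Longleftrightarrow\quad\mathfrak s_\lambda[v]\geqslant0\ \text{ for all }v\in W^e .
$$

*Hence $E=\inf_{v\in W^e}\mathcal E(v)$, where $\mathcal E(v):=\inf\{\lambda<E_D:\mathfrak s_\lambda[v]<0\}$, and $\mathcal E(v):=E_D$ if this set is empty.*

The same form counts the excited states. Here (2.2) is not required. We put $E_*:=\ell+(\mu_0+\mu_N)/2$.

**Theorem 2.3.** *The spectrum of $\mathcal H$ in the half-plane $\operatorname{Re}z<E_*$ is real, and the eigenvalues there have no associated functions.*

*Let $\lambda<E_N$, and let $\sigma(\mathcal H)\cap(-\infty,\lambda]$ consist of isolated eigenvalues of finite algebraic multiplicity. Then the number of eigenvalues in $(-\infty,\lambda)$, counted with geometric multiplicity, is at least the maximal dimension of a subspace on which $\mathfrak s_\lambda$ is negative. For $\lambda\leqslant E_*$ the two numbers are equal.*

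Now let $p=1$, $q=0$. In this case the principle becomes explicit. We denote $\nu_j:=\pi^2j^2/\varepsilon^2$ and

$$
F(z):=\frac{\tanh(\varepsilon\sqrt z/2)}{\sqrt z}=\frac4\varepsilon\sum_{j=1,3,5,\dots}\frac1{z+\nu_j},\qquad \mathcal F_\lambda:=F(\mathcal L-\lambda),
$$

$$
\mathfrak f_\lambda[f]:=\big((\mathcal L-\lambda)\mathcal F_\lambda f,f\big)+(\mathcal F_\lambda\alpha f,\alpha f),\qquad f\in W_2^1(\mathbb R^{n-1}). \tag{2.5}
$$

The limiting operator of [7], [8] is $\mathcal H^0:=\mathcal L+\alpha^2$. We put $E^0:=\inf\sigma(\mathcal H^0)$.

**Theorem 2.4.** *Let $p=1$, $q=0$, and let $\varepsilon>0$ be arbitrary.*

1. *For $\lambda<E_D$, the inequality $E\geqslant\lambda$ holds if and only if $\mathfrak f_\lambda\geqslant0$.*

2. *We have $E\leqslant E^0$. The inequality is strict if $E^0$ is an eigenvalue of $\mathcal H^0$, $E^0<E_D$, and $\alpha$ is not constant.*

3. *If $|\widetilde\alpha|\leqslant\alpha\leqslant\pi/\varepsilon$, then $E(\widetilde\alpha)\leqslant E(\alpha)$.*

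Finally we consider the Laplacian, that is, $\mathcal L=-\Delta_{x'}$, $p=1$, $q=0$. Let $\alpha=\alpha_0+\beta$, where $\alpha_0$ is a constant and $\beta(x')\to0$ as $|x'|\to\infty$. The essential spectrum is then $[\Sigma,\infty)$, where

$$
\Sigma:=\min\{\alpha_0^2,\ \pi^2/\varepsilon^2\}.
$$

We say that $\beta$ *binds* if $E<\Sigma$. Otherwise there is no spectrum at all in $\operatorname{Re}\lambda<\Sigma$.

**Theorem 2.5.** *If $\beta$ binds, then $E$ is a simple real isolated eigenvalue. Moreover, the following holds.*

1. *Every non-zero compactly supported $\beta$ binds if and only if*
$$
n\leqslant3\ \text{ and }\ |\alpha_0|\geqslant\pi/\varepsilon,\qquad\text{or}\qquad n\leqslant5\ \text{ and }\ |\alpha_0|=\pi/\varepsilon .
$$

2. *Let $n\leqslant3$ and $|\alpha_0|<\pi/\varepsilon$. A non-zero compactly supported $\beta$ binds if $\int(\alpha^2-\alpha_0^2)\,dx'\leqslant0$.*

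3. *If $0\leqslant\alpha_0\leqslant\alpha\leqslant\pi/\varepsilon$, then $\beta$ does not bind.*

4. *For $0<\lambda<\Sigma$, the operator $\mathcal H$ has at least as many real eigenvalues below $\lambda$ as the self-adjoint operator*
$$
-\varkappa\Delta_{x'}+\alpha^2,\qquad\varkappa:=\frac12\Big(1+\frac{\varepsilon\sqrt\lambda}{\sin\varepsilon\sqrt\lambda}\Big).
$$

For instance, the last statement gives infinitely many real eigenvalues if $|\alpha_0|<\pi/\varepsilon$ and $|x'|^2(\alpha_0^2-\alpha^2)\to+\infty$ at infinity.

The first statement can be compared with the weak coupling theory. For $n=2$ and $|\alpha_0|>\pi/\varepsilon$, the existence of a weakly coupled eigenvalue was reduced in [2, Sect. 2] to the sign of a certain series $\tau$. Summation by partial fractions turns $\tau$ into a positive multiple of

$$
\int_{\mathbb R}\frac{|\widehat\beta(\xi)|^2\,d\xi}{(\xi^2-\nu_1+\alpha_0^2)\,F(\xi^2-\nu_1)}.
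$$

So this sign is always positive, in agreement with Theorem 2.5.

## 3. Invariant cone

Throughout this section we assume (2.2). The superscripts $e$ and $o$ denote the even and odd parts in $x_n$.

The proof of Theorem 2.2 will use a deformation of $\mathcal H$. We therefore consider at once the operators $\mathcal H_\theta$, $\theta\geqslant0$, associated with the forms

$$
\mathfrak h_\theta(u,v):=\mathfrak h(u,v)+\theta\,(u_\perp^e,v_\perp^e).
$$

They also satisfy (2.1), and for $\theta=0$ we recover $\mathcal H$.

**Lemma 3.1.** *There is $c>0$ such that*

$$
\mathfrak p[w]-\mu_D\|w\|_I^2\geqslant c\,\|w^e\|_{W_2^1(I)}^2
$$

*for all $w\in W_2^1(I)$ orthogonal to $\varphi$.*

*Proof.* The left hand side is the sum of its values at $w^e$ and $w^o$. The odd part contributes at least $(\mu_N-\mu_D)\|w^o\|_I^2\geqslant0$. It therefore suffices to show that the minimum of $\mathfrak p[w]/\|w\|_I^2$ over even $w\perp\varphi$ exceeds $\mu_D$. The estimate in the $W_2^1$-norm then follows from ellipticity.

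The minimum is attained at a real function $w$. Since $\varphi>0$, this function vanishes at some $y\in(0,\varepsilon/2)$. Put

$$
w_1:=w\,\mathbf 1_{|x_n|<y},\qquad w_2:=w\operatorname{sign}x_n\,\mathbf 1_{|x_n|>y}.
$$

Both belong to $W_2^1(I)$, and their energies and squared norms add up to those of $w$. The function $w_1$ satisfies the Dirichlet condition and $w_2$ is odd. Hence

$$
\mathfrak p[w_1]\geqslant\mu_D\|w_1\|_I^2,\qquad\mathfrak p[w_2]\geqslant\mu_N\|w_2\|_I^2 .
$$

Each inequality is strict for a non-zero function, because an eigenfunction cannot vanish on an interval. Together with (2.2), this proves the claim. $\square$

Since $\mathfrak p(w,\varphi)=\mathfrak p(w^e,\varphi)$, the lemma provides a constant $\gamma>0$ such that

$$
|\mathfrak p(w,\varphi)|^2\leqslant2\gamma\big(\mathfrak p[w]-\mu_D\|w\|_I^2\big),\qquad w\perp\varphi. \tag{3.1}
$$

This is the constant in (2.3).

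In the real space of $\mathcal{PT}$-symmetric functions in $L_2(I)$ we introduce

$$
K:=\{u:\ u_0\geqslant\|u_\perp\|_I\},\qquad \rho(u):=\big(u_0^2-\|u_\perp\|_I^2\big)^{1/2},
$$

$$
K_\tau:=\{u\in K:\ u_0^2\leqslant\tau\rho(u)^2\}=\{u\in K:\ \|u_\perp\|_I\leqslant\sqrt{1-1/\tau}\;u_0\},\qquad\tau\geqslant1 .
$$

These sets are closed convex cones. The function $\rho$ is concave and positively homogeneous on $K$. By $\mathcal K_\tau$ we denote the set of $u\in L_2(\Omega)$ with $u(x',\cdot)\in K_\tau$ for a.e. $x'$.

For a real number $a$, let $\mathcal B_a$ be the operator in $L_2(I)$ associated with the form

$$
\mathfrak p(u,v)+\mathrm ia\,u\overline v\,\Big|_{-\varepsilon/2}^{\varepsilon/2}+\theta(u_\perp^e,v_\perp^e)_I .
$$

**Lemma 3.2.** *For every real $a$ and $t\geqslant0$, the operator $e^{-t\mathcal B_a}$ maps $K$ into $K$ and $K_\tau$ into $K_{\tau+\gamma t}$. Moreover, $\rho(e^{-t\mathcal B_a}u)\geqslant e^{-t\mu_D}\rho(u)$ for $u\in K$.*

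*Proof.* Let $u(t):=e^{-t(\mathcal B_a-\mu_D)}u$ with $u\in K$. This function is $\mathcal{PT}$-symmetric, so $u_0$ and $\mathfrak p(u_\perp,\varphi)$ are real.

For $t>0$ we test the evolution equation with $\varphi$ and with $u_\perp$. Since $\varphi$ vanishes at the ends of $I$, the boundary term is zero in the first case and purely imaginary in the second. We obtain

$$
\dot u_0=-\mathfrak p(u_\perp,\varphi),
$$

$$
\frac12\frac d{dt}\|u_\perp\|_I^2=-u_0\,\mathfrak p(u_\perp,\varphi)-\mathfrak p[u_\perp]+\mu_D\|u_\perp\|_I^2-\theta\|u_\perp^e\|_I^2 .
$$

For $Q:=u_0^2-\|u_\perp\|_I^2$ the mixed terms cancel, and (3.1) gives

$$
\dot Q=2\big(\mathfrak p[u_\perp]-\mu_D\|u_\perp\|_I^2+\theta\|u_\perp^e\|_I^2\big)\geqslant\gamma^{-1}\dot u_0^2\geqslant0. \tag{3.2}
$$

If $Q(0)>0$, then $Q$ stays positive. Hence $u_0$ cannot change sign, and $u(t)\in K$. The case $Q(0)=0$ follows by continuity. The monotonicity of $Q$ is the stated inequality for $\rho$.

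If $u\in K_\tau$, then (3.2) and the Cauchy–Schwarz inequality yield

$$
u_0(t)\leqslant\sqrt{\tau Q(0)}+\sqrt{\gamma t\,(Q(t)-Q(0))}\leqslant\sqrt{(\tau+\gamma t)\,Q(t)}.\qquad\square
$$

We shall use two known facts. The first is that $e^{-t\mathcal L}$ has a strictly positive symmetric integral kernel [19]. The second is the Trotter formula for forms [20, including the addendum]. It states that if $\mathcal A_1$, $\mathcal A_2$ are associated with closed sectorial forms whose sum is densely defined, then $(e^{-t\mathcal A_1/k}e^{-t\mathcal A_2/k})^k$ converges strongly to the semigroup of the form sum.

**Lemma 3.3.** *The operator $e^{-t\mathcal H_\theta}$ maps $\mathcal K$ into $\mathcal K$ and $\mathcal K_\tau$ into $\mathcal K_{\tau+\gamma t}$. For $u\in\mathcal K$,*

$$
\rho(e^{-t\mathcal H_\theta}u)\geqslant e^{-t(\mathcal L+\mu_D)}\rho(u)\quad\text{a.e. in }\mathbb R^{n-1}. \tag{3.3}
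$$

*Proof.* The operator $\mathcal H_\theta$ is the form sum of $\mathcal L$, acting in $x'$, and of the operator acting on each cross-section as $\mathcal B_{\alpha(x')}$.

The semigroup of the first summand integrates the cross-sections against a positive kernel. It therefore preserves $\mathcal K$ and each $\mathcal K_\tau$, and Jensen's inequality gives $\rho(e^{-t\mathcal L}u)\geqslant e^{-t\mathcal L}\rho(u)$. The semigroup of the second summand is described by Lemma 3.2.

Hence the Trotter products have all three properties. These properties pass to the limit along a subsequence converging for a.e. $x'$. $\square$

We record some elementary properties of $\mathcal K$. The $\mathcal{PT}$-symmetric functions form a real Hilbert space whose complexification is $L_2(\Omega)$. In this space we write $u\preceq v$ if $v-u\in\mathcal K$.

The cone is self-dual: $v\in\mathcal K$ if and only if $(u,v)\geqslant0$ for all $u\in\mathcal K$. One direction is the Cauchy–Schwarz inequality. For the other, test with $g\varphi$, $g\geqslant0$, and with $\mathbf 1_M(x')(\|v_\perp\|_I\varphi-v_\perp)$ for measurable sets $M$. The Cauchy–Schwarz inequality also gives

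$$
(u,v)>0\quad\text{if }u,v\in\mathcal K,\ \ \rho(u)>0\text{ a.e.},\ \ v\ne0. \tag{3.4}
$$

Clearly $\mathcal{PK}=\mathcal K$. Finally,

$$
\pm u\preceq\sqrt2\,\|u\|_I\,\varphi,\qquad\text{and}\qquad\pm u\preceq v\ \Longrightarrow\ \|u\|\leqslant\|v\|. \tag{3.5}
$$

The first relation holds since $|u_0|+\|u_\perp\|_I\leqslant\sqrt2\|u\|_I$. The second holds since $(v-u,v+u)\geqslant0$. In particular, every $u\in L_2(\Omega)$ equals $u_1-u_2+\mathrm i(u_3-u_4)$ with $u_k\in\mathcal K$ and $\|u_k\|\leqslant2\|u\|$.

## 4. Bottom of spectrum

In this section we prove Theorem 2.1. Condition (2.2) is assumed until the last step.

Let $E_\theta$ be the minimal real part of $\sigma(\mathcal H_\theta)$. Since the semigroup is holomorphic, the spectral radius of $e^{-t\mathcal H_\theta}$ equals $e^{-tE_\theta}$.

**Lemma 4.1.** *The first two statements of Theorem 2.1 hold for each $\mathcal H_\theta$, with the same $\gamma$. The function $\theta\mapsto E_\theta$ is continuous on $[0,\infty)$.*

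*Proof.* The invariance of the cone is Lemma 3.3. Applying (3.3) to $u=g\varphi$ with $g\geqslant0$, we get $\|e^{-t\mathcal H_\theta}\|\geqslant e^{-tE_D}$. Hence $E_\theta\leqslant E_D$.

For $\operatorname{Re}\lambda<E_\theta$ the resolvent equals $\int_0^\infty e^{t\lambda}e^{-t\mathcal H_\theta}dt$. Since $(e^{-t\mathcal H_\theta}u,v)\geqslant0$ for $u,v\in\mathcal K$, we have

$$
|((\mathcal H_\theta-\lambda)^{-1}u,v)|\leqslant((\mathcal H_\theta-\operatorname{Re}\lambda)^{-1}u,v),\qquad u,v\in\mathcal K .
$$

Therefore, with an absolute constant $C$,

$$
\|(\mathcal H_\theta-\lambda)^{-1}\|\leqslant C\,\|(\mathcal H_\theta-\operatorname{Re}\lambda)^{-1}\|. \tag{4.1}
$$

The left hand side tends to infinity as $\lambda$ approaches a spectral point on the line $\operatorname{Re}\lambda=E_\theta$. Hence $E_\theta\in\sigma(\mathcal H_\theta)$.

The lower bound in (2.3) is given by the spectral radius. For the upper bound we fix $t$, put $\tau:=1+\gamma t$, and define an operator in $L_2(\mathbb R^{n-1})$ by

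$$
\mathcal Gg:=\big(e^{-t\mathcal H_\theta}(g\varphi)\big)_0 .
$$

It preserves positivity. It is self-adjoint by (2.1), since $\varphi$ is even.

For $g\geqslant0$ we have $g\varphi\in\mathcal K_1$, so $e^{-t\mathcal H_\theta}(g\varphi)\in\mathcal K_\tau$. Since $1-\sqrt{1-1/\tau}\geqslant1/(2\tau)$, this gives

$$
e^{-t\mathcal H_\theta}(g\varphi)\succeq(2\tau)^{-1}(\mathcal Gg)\varphi .
$$

By iteration, $e^{-kt\mathcal H_\theta}(g\varphi)\succeq(2\tau)^{-k}(\mathcal G^kg)\varphi\succeq0$. The norm of $\mathcal G^k$ can be computed on non-negative functions, so

$$
\|e^{-kt\mathcal H_\theta}\|\geqslant(2\tau)^{-k}\|\mathcal G^k\|=(2\tau)^{-k}\|\mathcal G\|^k .
$$

Taking the $k$-th root and letting $k\to\infty$, we find $\|\mathcal G\|\leqslant2\tau e^{-tE_\theta}$.

Now let $u$ be $\mathcal{PT}$-symmetric and put $g:=\|u\|_I$. By (3.5) and the definition of $\mathcal K$,

$$
\|e^{-t\mathcal H_\theta}u\|\leqslant\sqrt2\,\|e^{-t\mathcal H_\theta}(g\varphi)\|\leqslant2\|\mathcal Gg\|\leqslant4\tau e^{-tE_\theta}\|u\|.
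$$

Complexification does not change the operator norm, and (2.3) follows.

Estimate (2.3) implies

$$
\|(\mathcal H_\theta-\lambda)^{-1}\|\leqslant M_\delta:=4(\delta^{-1}+\gamma\delta^{-2})\quad\text{for }\operatorname{Re}\lambda\leqslant E_\theta-\delta .
$$

The difference $\mathcal H_\theta-\mathcal H_{\theta'}$ has norm at most $|\theta-\theta'|$. Hence $E_{\theta'}\geqslant E_\theta-\delta$ whenever $|\theta-\theta'|<1/M_\delta$. Exchanging $\theta$ and $\theta'$ gives the continuity. $\square$

We proceed to the third statement and assume its hypotheses. Let $\Pi$ be the Riesz projector of $\mathcal H$ for all the eigenvalues on the line $\operatorname{Re}\lambda=E$. It has finite rank and commutes with $\mathcal{PT}$. Let $X$ be the real space of $\mathcal{PT}$-symmetric functions in its range. On $X$, the semigroup $\mathcal U(t):=e^{-t(\mathcal H-E)}$ extends to a group of at most polynomial growth.

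**Lemma 4.2.** *Let $0\ne u\in X$, and let $\mathcal U(t)u\in\mathcal K$ for all $t\leqslant0$. Then $\rho(u)>0$ a.e.*

*Proof.* Suppose the contrary, and put $v(t):=e^{-tE}\mathcal U(t)u$. By (3.3) and the strict positivity of the heat kernel, $\rho(v(t))=0$ for all $t<0$. That is, $v_0=\|v_\perp\|_I$.

Differentiating the identity $\|v_0\|^2-\|v_\perp\|^2=0$ in $t$, we obtain

$$
0=\operatorname{Re}\mathfrak h(v,v_\perp-v_0\varphi)=\Big(\int_I\mathfrak l[v_\perp]\,dx_n-\mathfrak l[v_0]\Big)+\int_{\mathbb R^{n-1}}\big(\mathfrak p[v_\perp]-\mu_D\|v_\perp\|_I^2\big)\,dx'.
$$

Since $v_0=\|v_\perp\|_I$, the first bracket is non-negative by the Cauchy–Schwarz inequality. Lemma 3.1 now gives $v_\perp^e=0$. Consequently

$$
\frac12\frac d{dt}\|v_0\|^2=-\operatorname{Re}\mathfrak h(v,v_0\varphi)=-\mathfrak a[v_0\varphi]\leqslant-E_D\|v_0\|^2 .
$$

Thus $\|v(t)\|\geqslant\|u_0\|e^{E_D|t|}$ for $t<0$, where $u_0\neq0$. Since $E<E_D$, this contradicts the polynomial growth of $\mathcal U(t)u$. $\square$

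Let $k$ be the order of the pole of the resolvent at $E$. The non-zero operator

$$
\lim_{\lambda\uparrow E}(E-\lambda)^k(\mathcal H-\lambda)^{-1}
$$

preserves $\mathcal K$, and $\mathcal K$ spans $L_2(\Omega)$. So its range contains an eigenfunction $\psi\in\mathcal K$. By Lemma 4.2, $\rho(\psi)>0$ a.e., and (3.4) gives $(\psi,\mathcal P\psi)>0$.

If $k\geqslant2$, then $\psi$ lies in the range of $\mathcal H-E$. It is then orthogonal to $\mathcal P\psi\in\ker(\mathcal H^*-E)$, a contradiction. Hence $k=1$, and by (4.1) all the poles on the line $\operatorname{Re}\lambda=E$ are simple.

It follows that $\mathcal U(t)\Pi$ is diagonalizable, with unimodular eigenvalues on the range of $\Pi$. The remaining part $\mathcal U(t)(1-\Pi)$ tends to zero as $t\to+\infty$. Hence there is a sequence $t_j\to+\infty$ with $\mathcal U(t_j)\to\Pi$.

Therefore $\mathcal U(t)\Pi=\lim_j\mathcal U(t+t_j)$ preserves $\mathcal K$ for every real $t$. In particular, the cone $X\cap\mathcal K=\Pi\mathcal K$ spans $X$. By Lemma 4.2, each of its non-zero elements has $\rho>0$ a.e.

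Suppose that $\dim X\geqslant2$. The closed pointed cone $X\cap\mathcal K$ then has a non-zero boundary point $u$ in $X$. Let $\Phi\ne0$ be a linear functional on $X$ that is non-negative on this cone and vanishes at $u$. By self-duality, $\Phi\circ\Pi=(\cdot,v)$ with $0\ne v\in\mathcal K$. The equality $(u,v)=0$ contradicts (3.4). Thus $\dim X=1$, which proves the third statement.

It remains to prove the converse. Let $\mu_N<\mu_D$, let $\theta=0$, and let $\alpha\equiv a$ be constant. The spectral theorem for $\mathcal L$ gives

$$
\sigma(\mathcal H)=\sigma(\mathcal L)+\sigma(\mathcal B_a). \tag{4.2}
$$

So it suffices to find $a$ for which $e(a):=\min\operatorname{Re}\sigma(\mathcal B_a)$ is not an eigenvalue of $\mathcal B_a$.

Let $y_e$ and $y_o$ be the even and odd solutions of $-(py')'+qy=\lambda y$ with $y_e(0)=(py_o')(0)=1$. The eigenvalues of $\mathcal B_a$ are the roots of

$$
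(py_e')(py_o')+a^2y_ey_o=0, \tag{4.3}
$$

where here and below the functions are evaluated at $\varepsilon/2$.

For $\lambda<\mu_D$ we have $y_e>0$ and $y_o>0$. For $\lambda=\mu_D$ we have $y_e=0$, $py_e'<0$ and $y_o>0$. At this point also $py_o'<0$. Indeed, $2y_o\,py_o'$ is the minimum of $\mathfrak p[w]-\mu_D\|w\|_I^2$ over odd $w$ with the same boundary values as the odd solution. This minimum is negative because $\mu_N<\mu_D$.

Hence $\mu_D$ is never a root of (4.3). Moreover, the quotient $-(py_e')(py_o')/(y_ey_o)$ is bounded above on $[\mu_0,\mu_D)$. Since all real eigenvalues are at least $\mu_0$, for large $a$ there is no real eigenvalue in $(-\infty,\mu_D]$.

The function $e(a)$ is continuous, because $\mathcal B_a$ is a locally uniformly sectorial holomorphic family with compact resolvent. Also $e(0)=\mu_0<\mu_D$. If $e(a)$ were an eigenvalue for every $a$, it would stay below $\mu_D$, which is impossible for large $a$. This completes the proof of Theorem 2.1.

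## 5. Variational principle

This section contains the proofs of Theorems 2.2 and 2.3.

For $\lambda<E_N$ the form $\mathfrak s_\lambda$ is closed and bounded below. Let $\mathcal S_\lambda$ be the associated self-adjoint operator, and let $s_1(\lambda)\leqslant s_2(\lambda)\leqslant\dots$ be its min-max values.

The form depends continuously on $\lambda$ in the norm of bounded forms on $W^e$, and $\mathfrak s_\lambda[v]\geqslant\mathfrak a[v]-\lambda\|v\|^2$. Hence the functions $s_k$ are continuous, and they are positive for $\lambda<\ell+\mu_0$.

**Lemma 5.1.** *Let $\lambda<E_N$. The operator $\mathcal H-\lambda$ is boundedly invertible if and only if $\mathcal S_\lambda$ is, and it is Fredholm if and only if $\mathcal S_\lambda$ is. Their kernels have the same dimension. The same holds for $\mathcal H_\theta$ and the form $\mathfrak s_\lambda[v]+\theta\|v_\perp\|^2$.*

*Proof.* For a closed sectorial form, these properties of the associated operator coincide with those of the induced map from the form domain to its antidual.

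The form $\mathfrak a$ is diagonal with respect to $W^e\oplus W^o$, and $\mathfrak b$ is off-diagonal. So $\mathfrak h-\lambda$ induces the matrix

$$
\begin{pmatrix}\mathcal A^e-\lambda&\mathrm i\,\mathcal C^*\\ \mathrm i\,\mathcal C&\mathcal A^o-\lambda\end{pmatrix},\qquad\mathcal Cv:=\mathfrak b(v,\cdot).
$$

The entry $\mathcal A^o-\lambda$ is coercive. Multiplication by invertible triangular matrices reduces this matrix to the direct sum of $\mathcal A^o-\lambda$ and

$$
\mathcal A^e-\lambda+\mathcal C^*(\mathcal A^o-\lambda)^{-1}\mathcal C .
$$

The form of the latter operator is (2.4). The term with $\theta$ changes only $\mathcal A^e$. $\square$

**Lemma 5.2.** *Suppose (2.2). For each $\delta>0$ there is $\Theta>0$ such that*

$$
\mathfrak a[u]+\Theta\|u_\perp^e\|^2\geqslant(E_D-\delta)\|u\|^2,\qquad u\in W_2^1(\Omega).
$$

*Proof.* Integration by parts gives $\mathfrak p(u_\perp,\varphi)=2(p\varphi')(\varepsilon/2)\,u_\perp^e(\varepsilon/2)$. Hence

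$$
|\mathfrak p(u_\perp,\varphi)|^2\leqslant C\|u_\perp^e\|_I\|u_\perp^e\|_{W_2^1(I)} .
$$

By Lemma 3.1, on each cross-section we have

$$
\mathfrak p[u]-\mu_D\|u\|_I^2\geqslant c\|u_\perp^e\|_{W_2^1(I)}^2-2|u_0|\,|\mathfrak p(u_\perp,\varphi)|\geqslant-\delta|u_0|^2-\Theta\|u_\perp^e\|_I^2
$$

for a sufficiently large $\Theta$. We integrate in $x'$ and use $\mathcal L\geqslant\ell$. $\square$

*Proof of Theorem 2.2.* Let $E\geqslant\lambda$. By Lemma 5.1, $s_1$ has no zeros in $(-\infty,\lambda)$. By continuity, $s_1(\lambda)\geqslant0$.

Conversely, let $\mathfrak s_\lambda\geqslant0$. Put $\delta:=(E_D-\lambda)/2$ and take $\Theta$ from Lemma 5.2. The numerical range of $\mathcal H_\Theta$ shows that $E_\Theta>\lambda$. For $0<\theta\leqslant\Theta$ and $v\in W^e$,

$$
\mathfrak s_\lambda[v]+\theta\|v_\perp\|^2\geqslant\frac\theta\Theta\big(\mathfrak s_\lambda[v]+\Theta\|v_\perp\|^2\big)\geqslant\frac{\theta\delta}\Theta\|v\|^2 .
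$$

Hence $\lambda\notin\sigma(\mathcal H_\theta)$ by Lemma 5.1. On the other hand, $E_\theta\in\sigma(\mathcal H_\theta)$ by Lemma 4.1.

So the continuous function $E_\theta$ does not take the value $\lambda$ on $(0,\Theta]$. It therefore exceeds $\lambda$ on this interval, and letting $\theta\to0$ gives $E\geqslant\lambda$.

The formula for $E$ follows from the equivalence and the inequality $E\leqslant E_D$. $\square$

*Proof of Theorem 2.3.* Estimating the even and odd parts separately, we obtain

$$
\mathfrak a[u]\geqslant E_*\|u\|^2-\tfrac12(\mu_N-\mu_0)(u,\mathcal Pu). \tag{5.1}
$$

Let $z\in\sigma(\mathcal H)$ and $\operatorname{Re}z<E_*$. Since $\mathcal H^*=\mathcal{THT}$, there are normalized $u_j$ with $(\mathcal H-z)u_j\to0$. Then $\mathfrak a[u_j]\to\operatorname{Re}z$, and (5.1) gives $\liminf(u_j,\mathcal Pu_j)>0$. The numbers $(\mathcal Hu_j,\mathcal Pu_j)$ are real by (2.1), so $z$ is real.

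If $u$ is an eigenfunction for $z$, then $(u,\mathcal Pu)>0$ and $\mathcal Pu\in\ker(\mathcal H^*-z)$. Hence $u$ is not in the range of $\mathcal H-z$, and there are no associated functions.

We pass to the counting. For $z\leqslant\lambda$ the operator $\mathcal S_z$ is Fredholm. Thus, if some $s_k(z)$ vanishes, the number of such $k$ equals $\dim\ker(\mathcal H-z)$. Each $s_k$ that is negative at $\lambda$ has a zero in $(-\infty,\lambda)$. This proves the lower bound.

The same argument shows that for each $z\leqslant\lambda$ only finitely many $s_k(z)$ are negative. Hence every eigenvalue $z\leqslant\lambda$ is a zero of some $s_k$.

Finally, consider $(E_N-z)\mathfrak s_z[v]$ as a function of $z$. The contribution of the supremum in (2.4) is non-increasing, because $\mathfrak a[w]\geqslant E_N\|w\|^2$ on $W^o$. The remaining part has the derivative

$$
(2z-E_N)\|v\|^2-\mathfrak a[v]\leqslant-2(E_*-z)\|v\|^2 .
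$$

So $(E_N-z)s_k(z)$ decreases strictly on $(-\infty,E_*]$. For $\lambda\leqslant E_*$, the function $s_k$ therefore has exactly one zero in $(-\infty,\lambda)$ if $s_k(\lambda)<0$, and none otherwise. This gives the equality. $\square$

**Remark 5.1.** The last proof does not use the separation of variables. It needs only that $\mathfrak a$ is invariant under $\mathcal P$ and that $\mathfrak b$ changes sign. It therefore applies to all operators of [8] without first order terms. One includes the imaginary part of the potential in $\mathfrak b$, and replaces $\ell+\mu_0$ and $E_N$ by the lower bounds of $\mathfrak a$ on $W^e$ and $W^o$. The second bound is of order $\varepsilon^{-2}$. Hence, for small $\varepsilon$, the whole spectrum of these operators is real in a half-plane $\operatorname{Re}z<c\varepsilon^{-2}$.

## 6. Comparison with limiting operator

Here we prove Theorem 2.4. Let $p=1$, $q=0$ and $\lambda<E_D=E_N$. We put $\mathcal R_j:=(\mathcal L+\nu_j-\lambda)^{-1}$. All sums are over odd $j\geqslant1$.

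Let $v\in W^e$, and let $f$ be its trace on $x_n=\varepsilon/2$. Expanding $w\in W^o$ in the functions $\sqrt{2/\varepsilon}\sin(\pi jx_n/\varepsilon)$, we find that the supremum in (2.4) equals

$$
\frac8\varepsilon\sum_j(\mathcal R_j\alpha f,\alpha f)=2(\mathcal F_\lambda\alpha f,\alpha f).
$$

Now fix $f\in W_2^1(\mathbb R^{n-1})$. The form $\mathfrak a-\lambda$ is coercive on functions with zero trace. So its minimum over even $v$ with trace $f$ is attained at the solution of the Dirichlet problem,

$$
v=\frac{\cosh(x_n\sqrt{\mathcal L-\lambda})}{\cosh(\frac\varepsilon2\sqrt{\mathcal L-\lambda})}\,f .
$$

The minimum equals $2((\mathcal L-\lambda)\mathcal F_\lambda f,f)$. Thus

$$
\min\{\mathfrak s_\lambda[v]:\ v\in W^e,\ v|_{x_n=\varepsilon/2}=f\}=2\,\mathfrak f_\lambda[f], \tag{6.1}
$$

and the minimizer depends linearly on $f$. The functions with traces in $W_2^1(\mathbb R^{n-1})$ are dense in $W^e$. The first statement therefore follows from Theorem 2.2.

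The operators $\mathcal R_j$ and $\mathcal F_\lambda$ have strictly positive symmetric kernels, which we denote by the same letters. For real $f$ in the domain of $\mathcal L$, symmetrization gives the identity

$$
\mathfrak f_\lambda[f]=\big((\mathcal H^0-\lambda)f,\mathcal F_\lambda f\big)-\frac12\iint\mathcal F_\lambda(x',y')\big(\alpha(x')-\alpha(y')\big)^2f(x')f(y')\,dx'dy'. \tag{6.2}
$$

If $E^0\geqslant E_D$, then $E\leqslant E^0$ by Theorem 2.1. Otherwise let $E^0<\lambda<E_D$. Take a normalized minimizing sequence $g_k\geqslant0$ for the form of $\mathcal H^0$, and put $f_k:=(\mathcal H^0-E^0+1)^{-1}g_k$. Then

$$
f_k\geqslant0,\qquad\|f_k\|\to1,\qquad(\mathcal H^0-E^0)f_k\to0 .
$$

The numbers $\mathfrak l[f_k]$ are bounded, so Jensen's inequality gives $(\mathcal F_\lambda f_k,f_k)\geqslant\frac4\varepsilon(\mathcal R_1f_k,f_k)\geqslant c>0$. By (6.2),

$$
\mathfrak f_\lambda[f_k]\leqslant-c(\lambda-E^0)+o(1).
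$$

Hence $E<\lambda$, and therefore $E\leqslant E^0$.

If $E^0<E_D$ is an eigenvalue of $\mathcal H^0$, its eigenfunction $f$ can be chosen strictly positive. For non-constant $\alpha$, identity (6.2) gives $\mathfrak f_{E^0}[f]<0$. So $E<E^0$, and the second statement is proved.

For the third statement we write

$$
\mathfrak f_\lambda[f]=\frac4\varepsilon\sum_j\Big(\|f\|^2-\iint\mathcal R_j(x',y')\big(\nu_j-\alpha(x')\alpha(y')\big)f(x')\overline{f(y')}\,dx'dy'\Big). \tag{6.3}
$$

If $|\widetilde\alpha|\leqslant\alpha\leqslant\pi/\varepsilon$, then

$$
0\leqslant\nu_j-\alpha(x')\alpha(y')\leqslant\nu_j-\widetilde\alpha(x')\widetilde\alpha(y').
$$

Hence the form for $\alpha$ at $f$ is at least the form for $\widetilde\alpha$ at $|f|$. The latter is non-negative for every $\lambda<E(\widetilde\alpha)$. This gives $E(\alpha)\geqslant E(\widetilde\alpha)$ and completes the proof of Theorem 2.4.

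## 7. Existence of bound states

In this section we prove Theorem 2.5. Now $\mathcal L=-\Delta_{x'}$ and $E_D=\nu_1$.

The eigenvalues of the transversal operator with the constant coefficient $\alpha_0$ are $\alpha_0^2,\nu_1,\nu_2,\dots$; see [18] or (4.3). By (4.2), the spectrum for $\beta=0$ is $[\Sigma,\infty)$.

Since $\beta$ vanishes at infinity, it contributes a compact form on $W_2^1(\Omega)$. Hence the essential spectrum is unchanged, and the spectrum outside $[\Sigma,\infty)$ is discrete. If $E<\Sigma$, the third statement of Theorem 2.1 applies, so $E$ is a simple eigenvalue.

We let $\widehat f$ be the unitary Fourier transform and put $m(\xi):=(|\xi|^2+\alpha_0^2-\lambda)F(|\xi|^2-\lambda)$. Then

$$
\mathfrak f_\lambda[f]=(m\widehat f,\widehat f)+2\alpha_0\operatorname{Re}(\mathcal F_\lambda f,\beta f)+(\mathcal F_\lambda\beta f,\beta f). \tag{7.1}
$$

We begin with the last three statements.

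*Statement 2.* Take $\lambda=\alpha_0^2=\Sigma$. Since $n-1\leqslant2$, there are $f_k\in C_0^\infty$ such that $0\leqslant f_k\leqslant1$, $f_k=1$ for $|x'|<k$, and $\|\nabla f_k\|\to0$.

The first term in (7.1) is at most $F(-\lambda)\|\nabla f_k\|^2$. The operator $\mathcal F_\lambda$ is the convolution with a positive function of integral $F(-\lambda)$, and $F$ is strictly decreasing. Therefore

$$
\lim_{k\to\infty}\mathfrak f_\lambda[f_k]=2\alpha_0F(-\lambda)\int\beta\,dx'+(\mathcal F_\lambda\beta,\beta)<F(-\lambda)\int(\alpha^2-\alpha_0^2)\,dx'\leqslant0 .
$$

By Theorem 2.4, $E<\Sigma$.

*Statement 3.* This is the third statement of Theorem 2.4 with $\widetilde\alpha=\alpha_0$.

*Statement 4.* On $(-\nu_1,\infty)$ the function $F$ decreases and $zF(z)$ is concave. The derivative of $zF(z)$ at $z=-\lambda$ equals $\varkappa F(-\lambda)$. Bounding this function by its tangent, we get

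$$
\mathfrak f_\lambda[f]\leqslant F(-\lambda)\big(\varkappa\|\nabla f\|^2+\|\alpha f\|^2-\lambda\|f\|^2\big).
$$

It remains to apply (6.1) and Theorem 2.3.

*Statement 1.* If $|\alpha_0|<\pi/\varepsilon$, we may assume $\alpha_0\geqslant0$, since the reflection $\mathcal P$ changes the sign of $\alpha$. Statement 3 then provides non-binding perturbations in every dimension.

So let $|\alpha_0|\geqslant\pi/\varepsilon$. Then $\Sigma=\nu_1$. Let $\beta\ne0$ be compactly supported. Below $0\leqslant\lambda<\nu_1$, and the constants do not depend on $\lambda$. We consider three cases.

**The case $n\leqslant3$.** Since $\alpha$ is not constant, there is $f\in C_0^\infty$ with

$$
\int\alpha f\,dx'=0,\qquad\int f\,dx'=1 .
$$

As $\lambda\uparrow\nu_1$, the sum of the terms with $j\geqslant3$ in (6.3) stays bounded. The term with $j=1$ is

$$
\|f\|^2-\nu_1\int\frac{|\widehat f|^2\,d\xi}{|\xi|^2+\nu_1-\lambda}+\int\frac{|\widehat{\alpha f}|^2\,d\xi}{|\xi|^2+\nu_1-\lambda}.
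$$

The last integral is bounded, since $\widehat{\alpha f}(\xi)=O(|\xi|)$. The first integral tends to infinity, since $\widehat f(0)\ne0$ and $n-1\leqslant2$. Hence $\mathfrak f_\lambda[f]<0$ for some $\lambda<\Sigma$, and $\beta$ binds.

**The case $n\in\{4,5\}$, $|\alpha_0|=\pi/\varepsilon$.** Here $m(\xi)\leqslant C(1+|\xi|^2)$. Choose a real $f_0\in C_0^\infty$ such that $g:=\beta f_0$ has a non-zero integral. Put $h:=\mathcal R_1g$ and $N:=\|h\|$.

In dimensions three and four, $|\xi|^{-2}$ is locally integrable and $|\xi|^{-4}$ is not. So, as $\lambda\uparrow\nu_1$, the quantities $(\mathcal F_\lambda g,g)$ and $\|\nabla h\|$ stay bounded, while $N\to\infty$. By the Sobolev inequality, $h$ is bounded in $L_2$ on each fixed ball. Also $\|\mathcal F_\lambda g-\frac4\varepsilon h\|\leqslant C$.

Let $0\leqslant\chi\leqslant1$ be a smooth function that vanishes on $\operatorname{supp}\beta$ and equals one outside a ball. For $0<\delta<1$ put $f:=f_0-\delta\alpha_0\chi h$. Then $\beta f=g$, and (7.1) gives

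$$
\mathfrak f_\lambda[f]\leqslant\Big(C\delta^2-\frac{8\alpha_0^2}\varepsilon\,\delta\Big)N^2+C(1+N).
$$

For a small fixed $\delta$ this tends to $-\infty$. Hence $\beta$ binds.

**The remaining cases.** We put $k=1$ if $|\alpha_0|>\pi/\varepsilon$ and $n\geqslant4$, and $k=2$ if $|\alpha_0|=\pi/\varepsilon$ and $n\geqslant6$. Let $\omega(\xi):=\min\{1,|\xi|^2\}$. The series for $F$ shows that

$$
m\geqslant\frac4\varepsilon,\qquad m\geqslant(\alpha_0^2-\nu_1)F(|\xi|^2-\lambda),\qquad\omega\,F(|\xi|^2-\lambda)\leqslant C .
$$

In both cases this yields $\omega^kF(|\xi|^2-\lambda)^2\leqslant Cm$.

Since $n-1>2k$, the function $\omega^{-k}$ is locally integrable. Let $B$ be a fixed ball. We estimate the low frequency part of a function $g$ in the uniform norm and its high frequency part in $L_2$. This gives

$$
\|g\|_{L_2(B)}^2\leqslant C\int\omega^k|\widehat g|^2\,d\xi .
$$

Consequently, for $\beta$ supported in $B$,

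$$
|(\mathcal F_\lambda f,\beta f)|\leqslant\|\beta\|_\infty\|\mathcal F_\lambda f\|_{L_2(B)}\|f\|\leqslant C\|\beta\|_\infty(m\widehat f,\widehat f).
$$

The last term in (7.1) is non-negative. Hence, if $\|\beta\|_\infty$ is small enough, $\mathfrak f_\lambda\geqslant0$ for all $\lambda\in[0,\Sigma)$. By Theorem 2.4, such $\beta$ does not bind. The proof of Theorem 2.5 is complete.
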